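# Brouwer's connectivity conjecture holds for all large primitive association schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brouwer conjectured in 1996 that a connected relation of a symmetric association scheme has vertex connectivity equal to its valency $k$. We prove this for all but finitely many primitive schemes. More generally, every counterexample has a quotient of bounded order that is again a counterexample, so the conjecture reduces to finitely many cases. With no assumption on order or primitivity, we prove it for triangle-free relations and for relations of diameter at least 10. We also raise the general lower bound on the connectivity from 3 to $2(k+1)/3$.

## 1. Introduction

A *symmetric association scheme* on a set $X$ of size $n$ is a partition of $X\times X$ into symmetric relations $R_0,\dots,R_d$, where $R_0$ is the diagonal and the adjacency matrices $W_0,\dots,W_d$ span an algebra, the Bose–Mesner algebra. The graphs $(X,R_j)$ with $j\ne0$ are its *basis graphs*. The scheme is *primitive* if they are all connected. Write $\kappa$ for vertex connectivity, with $\kappa(K_n)=n-1$.

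**Conjecture (Brouwer [3]).** Every connected basis graph of valency $k$ has $\kappa=k$.

### Previous results

The conjecture is known in these cases:

- edge-transitive graphs (Mader [14], Watkins [16]);
- strongly regular graphs (Brouwer and Mesner [6]) and distance-regular graphs (Brouwer and Koolen [5]);
- schemes satisfying a closure condition on their $k$-fold tensor power (Evdokimov and Ponomarenko [8]).

For arbitrary schemes, the best bound we know of is that of Kodalen and Martin [12]: $\kappa\ge3$ whenever $k\ge3$. They also give bounds for diameter two. Kiefer and Neuen [11] extended the bound $\kappa\ge3$ to nonsymmetric schemes. Godsil's weaker conjecture [9] on edge connectivity was recently proved by Sun, Yang and Xu [15], who record Brouwer's conjecture as open.

### New results

A *parabolic* is an equivalence relation $H$ on $X$ that is a union of relations $R_j$. The images of the $R_j$ form a symmetric association scheme on $X/H$ [4, §2.4]. If $\Gamma$ is a connected basis graph and $H\neq X\times X$, then its image $\Gamma/H$ is a connected basis graph of that scheme.

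**Theorem A.** There is a computable absolute constant $n_0$ with the following property. If $\Gamma$ is a counterexample to Brouwer's conjecture, then some quotient $\Gamma/H$ with at most $n_0$ vertices is a counterexample. In particular, the conjecture holds for every primitive scheme on more than $n_0$ points.

**Theorem B.** A connected basis graph of valency $k$ has $\kappa=k$ in each of the following cases.

1. Adjacent vertices have at most $k/8$ common neighbours. This includes the triangle-free case.
2. A ball of radius two has at least $4k$ vertices.
3. The diameter is at least 10.

**Theorem C.** Every connected basis graph of valency $k\ge2$ has $\kappa\ge 2(k+1)/3$. In particular, the conjecture holds for $k\le4$.

We do not prove the full conjecture. The finitely many cases left by Theorem A remain open, and our $n_0$ is far too large for enumeration. Quotients appear for a reason: replacing each vertex of a counterexample by an independent set of size $t$ gives another counterexample. So the conjecture for *all* large schemes is equivalent to the full conjecture.

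### Method

Liu [13] turns a question about adjacency algebras of abelian Cayley graphs into one about sets of small doubling. The theorems of Kneser and Kemperman then reduce it to periods and arithmetic progressions. Our argument has a similar outline, in a setting with no group.

Section 2 proves a Kneser-type growth theorem for schemes. Sections 3 and 4 show that a counterexample has small doubling and cannot resemble a long progression. Section 5 finds an approximate period of bounded index, and Section 6 passes to the quotient.

We also use the atom method of Mader, Watkins and Hamidoune [14, 16, 10], path counting in the style of Babai–Szegedy [2] and Coulhon–Saloff-Coste [7], and the iteration behind the strong regularity lemma [1].

### Notation

Throughout, $\Gamma=(X,R_1)$ is connected, with valency $k$ and adjacency matrix $W=W_1$. The sets $R_j(x)=\{y:(x,y)\in R_j\}$ are the *cells at $x$*, and $v_j=|R_j(x)|$. We write $N(x)=R_1(x)$.

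Every matrix in the Bose–Mesner algebra is symmetric and constant on each $R_j$. Hence all pairs in $R_j$ have the same distance $r_j$ and the same number $\mu_j$ of common neighbours. Put $\lambda=\mu_1$.

Let $\Gamma_r(x)$ be the set of vertices at distance $r$ from $x$, and let $V_r$ be the number at distance at most $r$. Finally, put $e_j(F,G)=|R_j\cap(F\times G)|$ and $t_+=\max(t,0)$.

## 2. A Kneser-type theorem

For $F\subseteq X$, let $\partial F$ be the set of vertices outside $F$ with a neighbour in $F$, and let $F^*=X\setminus(F\cup\partial F)$. For all $F,G\subseteq X$,
$$\partial(F\cap G^*)\subseteq(F\cap\partial G)\cup(\partial F\cap\partial G)\cup(\partial F\cap G^*).$$
Together with the same inclusion with $F$ and $G$ interchanged, this gives
$$|\partial(F\cap G^*)|+|\partial(F^*\cap G)|\le|\partial F|+|\partial G|.\tag{1}$$

Call a set *$x$-invariant* if it has the form $J(x)=\bigcup_{j\in J}R_j(x)$. In that case $\partial J(x)$ and $J(x)^*$ are also $x$-invariant, and their index sets do not depend on $x$.

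**Lemma 2.1.** Let $x\in A\subseteq X$ and $g_j=|A\cap R_j(x)|/v_j$. For $0<t<1$, let $F_t$ be the union of the cells $R_j(x)$ with $g_j>t$. Then $x\in F_t$ and
$$\int_0^1|\partial F_t|\,dt\le|\partial A|.$$

*Proof.* We have $g_0=1$, so $x\in F_t$. Put $h_j=|(A\cup\partial A)\cap R_j(x)|/v_j\ge g_j$.

If an edge joins distinct cells $R_i(x)$ and $R_j(x)$, then the bipartite graph between them is biregular with positive degrees. Counting its edges at $A\cap R_i(x)$ gives $h_j\ge g_i$. So $R_j(x)\subseteq\partial F_t$ implies $g_j\le t<h_j$. The integral is therefore at most $\sum_jv_j(h_j-g_j)=|\partial A|$. ∎

**Theorem 2.2.** Let $x\in A\subseteq X$.

(i) If $A$ is $x$-invariant and $A^*\ne\emptyset$, then $|\partial A|\ge k$.

(ii) If $|\partial A|<k$, then the cells at $x$ that miss $A$ contain fewer than $k$ vertices in total.

*Proof.* (i) Among the $x$-invariant sets $F=J(x)$ with $x\in F$ and $F^*\neq\emptyset$, choose one with $c=|\partial F|$ minimal and, subject to that, with $|F|$ minimal. We must show that $c\ge k$.

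First we claim that
$$x\in A'\subsetneq J(x)\quad\Longrightarrow\quad|\partial A'|>c.\tag{2}$$
Apply Lemma 2.1 to $A'$. Each $F_t$ lies in $F$, so $F_t^*\ne\emptyset$ and $|\partial F_t|\ge c$. For $t$ close to 1 we have $F_t\ne F$, and then $|\partial F_t|>c$. This proves (2). The same argument works at every base point.

Let $z\in F^*$ and $G=J(z)$. The relations are symmetric, so $x\in G^*$. Thus
$$x\in F\cap G^*\subseteq J(x),\qquad z\in F^*\cap G\subseteq J(z).$$
By (1), the boundaries of these two sets have total size at most $2c$. By (2), neither inclusion is proper. Hence $J(z)\subseteq F^*$ for every $z\in F^*$.

If $1\in J$, then the nonempty proper subset $F^*$ is closed under taking neighbours, which contradicts connectedness. So $1\notin J$. Then $N(x)\subseteq\partial F$ and $c\ge k$.

(ii) Lemma 2.1 gives a set $F_t$ with $|\partial F_t|<k$. By (i), $F_t^*=\emptyset$. Every cell that misses $A$ therefore lies in $X\setminus F_t=\partial F_t$. ∎

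Applying (i) to balls gives
$$V_{r+1}\ge\min(n,V_r+k)\qquad(r\ge0).\tag{3}$$

## 3. Isoperimetric inequalities

We will use the elementary bound
$$\sum_{i\ge0}(t-i)_+\le\tfrac12\left(t+\tfrac12\right)^2.\tag{4}$$
Indeed, if $m$ terms are positive, then the sum equals $m(t+\frac12)-m^2/2$.

**Lemma 3.1.** Let $X=A\sqcup S\sqcup B$, with no edge between $A$ and $B$. Put $a=|A|$ and $s=|S|$. For every real $V\in[1,n]$,
$$2a(V-a-s)\le s\sum_{r\ge1}(V-V_r)_+.\tag{5}$$
If $2a\ge s$, then also
$$2a(V-a-s)\le s\Big(V-\frac{3k}2+\lambda+\sum_{r\ge2}(V-V_r)_+\Big).\tag{6}$$
Moreover, if $F$ and $X\setminus F$ both have at least $\tau k>0$ vertices, then
$$e_1(F,X\setminus F)\ge\frac{8\tau^2}{(4\tau+1)^2}\,k^2.\tag{7}$$

*Proof.* Fix $j\ne0$ and put $r=r_j$. Choose uniformly a walk $x_0,\dots,x_r$ with $(x_0,x_r)\in R_j$. The pair $(x_0,x_r)$ is uniform on $R_j$, since $W^r$ is constant on $R_j$.

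For an edge $(y,z)$, the number of these walks with $(x_i,x_{i+1})=(y,z)$ is $(W^iW_jW^{r-1-i})_{yz}$. This does not depend on the edge. So each step is uniform on $R_1$, and each $x_i$ is uniform on $X$.

A walk between $A$ and $B$, in either direction, has an interior vertex in $S$. A walk between $F$ and its complement has a step that crosses between them. Union bounds give
$$u_j:=\frac{2e_j(A,B)}{v_j}\le(r_j-1)s,\qquad \frac{e_j(F,X\setminus F)}{v_j}\le r_j\,\frac{e_1(F,X\setminus F)}k.\tag{8}$$

Choose weights $w_j\in[0,1]$ with $\sum_jw_jv_j=V$, filling the relations in order of increasing $r_j$. For a base point $x$, give each vertex of $R_j(x)$ weight $w_j$. The total weight at distance greater than $r$ is then $(V-V_r)_+$.

For $x\in A$, the set $B$ has weight at least $V-a-s$. Hence
$$2a(V-a-s)\le\sum_{j\ne0}w_jv_ju_j\le s\sum_{j\ne0}w_jv_j(r_j-1)=s\sum_{r\ge1}(V-V_r)_+.$$
This proves (5).

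For (6), count paths of length two:
$$\sum_{r_j=2}\mu_jv_j=k(k-1-\lambda),\qquad\sum_{r_j=2}\mu_jv_ju_j=2\sum_{z\in S}|N(z)\cap A|\,|N(z)\cap B|\le\frac{sk^2}2.$$
For these $j$ we have $\mu_j\le k$ and $u_j\le s$, so
$$\sum_{r_j=2}v_j(s-u_j)\ge\frac1k\sum_{r_j=2}\mu_jv_j(s-u_j)\ge s\Big(\frac k2-1-\lambda\Big).$$
If $V\ge V_2$, these relations have weight 1, and we may subtract the last quantity from the right side of (5). Since $V_1=k+1$, this gives (6). As $V$ decreases below $V_2$, the left side of (6) decreases at rate $2a$ and the right side at rate $s\le2a$. So (6) remains true.

For (7), we may assume $f=|F|\le n/2$. Take $V=2f$. Seen from any $x\in F$, the complement of $F$ has weight at least $f$. By (8), (3) and (4),
$$f^2\le\frac{e_1(F,X\setminus F)}k\sum_{r\ge0}(2f-rk)_+\le\frac{e_1(F,X\setminus F)}2\Big(\frac{2f}k+\frac12\Big)^2.$$
This is (7) for $\tau=f/k$, and the bound in (7) increases with $\tau$. ∎

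Triangles force faster growth than (3).

**Lemma 3.2.** If $\lambda>0$ and $n\ge11k$, then $V_5\ge5.4k$, $V_6\ge6.75k$ and $V_7\ge8k$.

*Proof.* Fix $x\in X$ and $p\in\{5,6,7\}$. We may assume $V_p<8k$. Let $f_r$ be the number of edges between $\Gamma_r(x)$ and $\Gamma_{r+1}(x)$. Let $f$ be the total number of edges lying inside one of $\Gamma_3(x),\dots,\Gamma_p(x)$.

Every edge lies in exactly $\lambda>0$ triangles. A triangle that meets two consecutive spheres has two edges between them and one edge inside a sphere. Thus $f_3+\dots+f_{p-1}\le2f$. Summing degrees over $\Gamma_3(x),\dots,\Gamma_p(x)$ now gives
$$k(V_p-V_2)\ge f_2+3(f_3+\dots+f_{p-1})+f_p.$$

By (3), $V_r\ge rk$ and $n-V_r\ge(3+p-r)k$ for $r\le p$. Applying (7) to balls, with $\tau=2,3,4$, gives
$$f_2\ge0.395k^2,\qquad f_3,f_p\ge0.426k^2,\qquad f_r\ge0.442k^2\quad(4\le r<p).$$
So $V_p/k\ge4.099+1.326(p-4)$, which gives all three bounds. ∎

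## 4. Counterexamples have small doubling and bounded diameter

**For the rest of the paper, assume $\kappa<k$.** Let $S$ be a separating set of size $s=\kappa$. Let $A$ be a smallest component of $\Gamma-S$, and let $B=X\setminus(A\cup S)$. Put $a=|A|$. Then $|B|\ge a$ and $n\ge2a+s$.

Since $s<k$, the set $A$ contains an edge. The neighbourhoods of its ends lie in $A\cup S$, so
$$a+s\ge2k-\lambda.\tag{9}$$

### Proof of Theorem C

Taking $V=2a+s$ in (5) and using (3), we get
$$2a^2\le s\sum_{r\ge1}(2a+s-1-rk)_+.$$
Let $m\ge1$ be the number of positive terms. Then
$$2sma-\frac{s^2m^2}2\le2a^2\le sm\Big(2a+s-1-\frac{k(m+1)}2\Big).$$
Therefore $s\ge k-\frac{k-2}{m+2}\ge\frac23(k+1)$. ∎

### Proof of Theorem B

We derive a contradiction in each case. Put
$$\alpha=a/k,\qquad\ell=\lambda/k,\qquad\rho=V_2/k-5/2.$$
Suppose that $\alpha\ge1/2$. Take $V=2a+s$ in (6), and use (3) and $s<k$. This gives
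$$2\alpha^2<2\alpha-\tfrac12+\ell+\sum_{i\ge0}\big(2\alpha-\tfrac32-\rho-i\big)_+.$$
If $m\ge0$ is the number of positive terms in the sum, this rearranges to
$$2\Big(\alpha-\frac{m+1}2\Big)^2<\ell-m\rho.\tag{10}$$

**Case 1: $\lambda\le k/8$.** By (9), $\alpha>7/8$, so (10) applies.

Suppose first that $\lambda>0$. The neighbourhoods of the vertices of a triangle cover at least $3k-3\lambda$ vertices, all in one ball of radius two. So $\rho\ge\frac12-3\ell\ge\ell$, and (10) forces $m=0$. But then $9/32<2(\alpha-\frac12)^2<1/8$, which is false.

Now suppose that $\lambda=0$. Then (10) forces $\rho<0$, so each set $\{w\}\cup\Gamma_2(w)$ has fewer than $3k/2$ vertices. This set contains $N(y)$ for every $y\in N(w)$. Hence two vertices with a common neighbour have more than $k/2$ common neighbours.

It follows that having a common neighbour is an equivalence relation, with classes $\{w\}\cup\Gamma_2(w)$. The ends of a walk of even length are equivalent, so there are at most two classes and $n<3k$. But (9) gives $n\ge a+(a+s)>3k$.

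**Case 2: $V_2\ge4k$.** Suppose first that $\alpha<2/3$. Any two vertices of $A$ have at least $2k-a-s>k/3$ common neighbours. Fix $x\in A$. Since $\sum_j\mu_jv_j=k^2$, the cells at $x$ that meet $A$ cover fewer than $3k$ vertices. Theorem 2.2(ii) gives $n<4k$, a contradiction.

So $\alpha\ge2/3$. Since $\rho\ge3/2$ and $\ell<1$, inequality (10) gives $m=0$ and $\alpha<2$. Now (5) with $V=4k$ gives $2\alpha(3-\alpha)<3$. This is false on $[2/3,2]$.

**Case 3: the diameter is at least 10.** By Case 1 we may assume $\lambda>0$. By (3), $|\Gamma_9(x)|\ge k$. Theorem 2.2(ii) then shows that every $x\in A$ is at distance 9 from some vertex of $A$.

Build a set $Y\subseteq A$, starting from one vertex. While some vertex of $A$ has distance at least 3 from $Y$, add a vertex of $A$ at distance exactly 3 from $Y$. Such a vertex exists because $A$ is connected. Link each new vertex to an earlier one at distance 3. This makes $Y$ a tree.

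At the end, every vertex of $A$ is within distance 2 of $Y$. So it is within distance $3\lfloor|Y|/2\rfloor+2$ of a centre of the tree. This number must be at least 9, so $|Y|\ge6$. The closed neighbourhoods of the vertices of $Y$ are disjoint subsets of $A\cup S$. Hence $a+s>6k$, $a>5k$ and $n>11k$.

Put $t=2\alpha+1>11$. Lemma 3.2 applies, and with (3) it gives $V_r\ge\min(n,(r+1)k)$ for $r\ge7$. Taking $V=2a+s<tk$ in (5) and using (4), we obtain
$$\frac{(t-1)^2}2=2\alpha^2\le\sum_{i\ge1}(t-i)_+-(t-7)-0.4-0.75\le\frac{(t-1)^2}2-\frac t2+5.475.$$
Thus $t\le10.95$, a contradiction. ∎

### Counterexamples are dense

**Proposition 4.1.** We have $a>k/4$ and $n\le Ck$, where $C=2^{31}$.

*Proof.* Put $\beta=k-\lambda$. By (9), $\beta\le a+s-k\le a-1$. Hence $n-k-1\ge2a+s-k-1\ge2\beta$.

Suppose that $\beta\le k/4$. Vertices $x,y$ at distance $r$ satisfy $|N(x)\setminus N(y)|\le r\beta$. So there is no pair at distance 3, and nonadjacent vertices have at least $k/2$ common neighbours. Counting edges between $N(x)$ and $\Gamma_2(x)$ gives
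$$k(\beta-1)\ge(n-k-1)k/2\ge k\beta,$$
which is false. Hence $a>\beta>k/4$.

By Theorem B, $V_2<4k$ and $n=V_9$. Let $q$ be the number of walks of length three between two adjacent vertices. By Cauchy–Schwarz,
$$kq=(W^4)_{xx}=\sum_jv_j\mu_j^2\ge k^4/V_2,$$
so $q>k^2/4$.

Fix $x$ and $r\ge2$. Count the triples $(w,w',z)$ such that $w$ is within distance $r$ of $x$, $w'\in N(w)$, and $z$ is within distance 2 of $w'$. There are $V_rkV_2$ of them.

Let $z\in\Gamma_{r+1}(x)$, and let $y,y',z$ be the last three vertices of a geodesic from $x$ to $z$. Each of the $q$ walks $y,w,w',y'$ gives such a triple. Therefore $(V_{r+1}-V_r)q\le V_rkV_2$, and $V_{r+1}\le17V_r$. It follows that $n\le4\cdot17^7k<2^{31}k$. ∎

## 5. A period of bounded index

Let $E$ be a primitive idempotent of the Bose–Mesner algebra, with rank $m$ and $WE=\theta E$. Let $\xi_x$ be column $x$ of $E$, scaled to unit length. These vectors lie in an $m$-dimensional space, and $\langle\xi_x,\xi_y\rangle$ takes a constant value $c_j$ on $R_j$. So
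$$H_E=\{(x,y):\xi_x=\xi_y\}$$
is a parabolic.

Since $EW_j$ is a multiple of $E$, the sum of $\xi_y$ over $y\in R_j(x)$ is a multiple of $\xi_x$. Taking the inner product with $\xi_x$ gives
$$\frac1{v_j}\sum_{y\in R_j(x)}\xi_y=c_j\xi_x,\qquad c_1=\frac\theta k.\tag{11}$$

**Lemma 5.1.** If $\theta\ne0$, then $H_E$ has at most $\big((m+1)n/k\big)^m$ classes.

*Proof.* Put $Z(x)=\{z:\langle\xi_x,\xi_z\rangle=c_1\}\supseteq N(x)$. We first show that
$$\xi_x\ne\xi_y\quad\Longrightarrow\quad|Z(x)\setminus Z(y)|\ge\frac k{m+1}.\tag{12}$$

Let $(x,y)\in R_j$ with $c_j\ne1$. By (11) and Carathéodory's theorem, $c_j\xi_x$ is a convex combination of vectors $\xi_{y_0},\dots,\xi_{y_m}$ with $y_i\in R_j(x)$. A vertex lying in $Z(x)$ and in every $Z(y_i)$ would give $c_jc_1=c_1$, which is impossible. So the $m+1$ sets $Z(x)\setminus Z(y_i)$ cover $Z(x)$. Each has the same size as $Z(x)\setminus Z(y)$, because that size is a sum of intersection numbers depending only on $j$. This proves (12).

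For a sequence $z_1,\dots,z_i$ of vertices, put
$$T(z_1,\dots,z_i)=\{\xi_y:z_1,\dots,z_i\in Z(y)\}.$$
Fix $x$ and choose $z_1,\dots,z_m\in Z(x)$ in turn, as follows.

- If the current set $T$ contains some $\xi_y\ne\xi_x$, fix one such $y$ and choose the next vertex in $Z(x)\setminus Z(y)$. This intersects $T$ with a hyperplane that contains $\xi_x$ but not $\xi_y$, so the affine dimension of $T$ drops.
- Otherwise choose any vertex of $Z(x)$.

After $m$ steps, $T=\{\xi_x\}$. By (12), at least $(k/(m+1))^m$ of the $n^m$ sequences therefore have $T=\{\xi_x\}$. These families of sequences are disjoint for distinct vectors $\xi_x$, and the bound follows. ∎

Call the classes of a parabolic $H$ its *blocks*. They have a common size $h$. Two blocks are *adjacent* if an edge joins them. If $H=X\times X$, the single block counts as adjacent to itself.

Let $\Pi_H$ be the orthogonal projection onto the functions that are constant on blocks. It belongs to the Bose–Mesner algebra. The $(x,y)$ entry of $W\Pi_H$ is the proportion of the block of $y$ that is adjacent to $x$. This matrix is symmetric, so it is constant on each product of two blocks. It is also constant on $R_1$.

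Thus $W\Pi_H$ takes a single value $\gamma(H)$ on all adjacent pairs of blocks, and it vanishes elsewhere. In particular, adjacent blocks are joined by a regular bipartite graph of degree $\gamma(H)h$. The row sums of $W\Pi_H$ equal $k\ge n/C$, so
$$1/C\le\gamma(H)\le1.\tag{13}$$

Put $\delta=1/(8C)$.

**Lemma 5.2.** There is a computable absolute constant $n_0$ such that some parabolic $H$ has at most $n_0$ blocks and satisfies the following condition.

**(Q)** If $P,P'$ are adjacent blocks and $U\subseteq P$, $U'\subseteq P'$ each have more than $\delta h$ vertices, then an edge joins $U$ to $U'$.

*Proof.* For $0<\eta\le1$, let $H(\eta)$ be the intersection of the parabolics $H_E$ with $|\theta|\ge\eta k$. Since $\operatorname{tr}W^2=nk\le Ck^2$, the ranks of these idempotents sum to at most $M=\lceil C/\eta^2\rceil$. By Lemma 5.1, $H(\eta)$ has at most
$$\Phi(\eta):=(C(M+1))^M$$
blocks. Each of these idempotents satisfies $E\Pi_{H(\eta)}=E$, so in operator norm
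$$\|W(I-\Pi_{H(\eta)})\|\le\eta k.\tag{14}$$

Put $\varepsilon=\delta^2/2$ and fix an integer $L$ with $(1-\varepsilon)^L<1/C$. Define a decreasing sequence by
$$\eta_0=1,\qquad\eta_{i+1}=\frac{\varepsilon}{C\,\Phi(\eta_i)},$$
and set $n_0=\Phi(\eta_L)$.

By (13), there is an $i<L$ such that $H=H(\eta_i)$ and $H'=H(\eta_{i+1})$ satisfy $\gamma(H)\ge(1-\varepsilon)\gamma(H')$. The parabolic $H$ has at most $n_0$ blocks, and $H'\subseteq H$.

Let $P,P',U,U'$ be as in (Q) for $H$. On $P\times P'$, the entries of $W\Pi_{H'}$ are $0$ or $\gamma(H')$, and they sum to $e_1(P,P')=\gamma(H)h^2$. So at most $\varepsilon h^2$ of them vanish, and
$$\mathbf 1_U^{\mathsf T}W\Pi_{H'}\mathbf 1_{U'}\ge\gamma(H')\big(|U||U'|-\varepsilon h^2\big)>\frac{\varepsilon h^2}C.$$
On the other hand, (14) and $k\le n\le\Phi(\eta_i)h$ give
$$\big|\mathbf 1_U^{\mathsf T}W(I-\Pi_{H'})\mathbf 1_{U'}\big|\le\eta_{i+1}kh\le\frac{\varepsilon h^2}C.$$
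Hence $e_1(U,U')>0$. ∎

## 6. Proof of Theorem A

Take $H$ from Lemma 5.2 and put $\gamma=\gamma(H)$. By Proposition 4.1,
$$|B|\ge|A|>k/4\ge2\delta n.\tag{15}$$
No edge joins $A$ to $B$, so (Q) shows that $H\ne X\times X$. Thus $\Gamma/H$ is a connected basis graph on at most $n_0$ vertices. Its valency $k'$ satisfies $k=k'\gamma h$.

Suppose that $\kappa(\Gamma/H)=k'$. We show that $s\ge k$, which is a contradiction. We use the following observation.

$(\ast)$ *If $\mathcal A$ and $\mathcal B$ are nonempty sets of blocks, and no member of $\mathcal A$ is adjacent to a member of $\mathcal B$, then at least $k'$ blocks lie outside $\mathcal A\cup\mathcal B$.*

Indeed, if the two sets share a block, then its $k'$ neighbours lie outside both. If they are disjoint, then the remaining blocks separate $\Gamma/H$.

For a block $P$, let $a_P$, $s_P$ and $b_P$ be the proportions of $P$ that lie in $A$, $S$ and $B$. By (15), some block has $a_P>2\delta$, and some block has $b_P>2\delta$.

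**Case $\gamma\le1-2\delta$.** By (Q), observation $(\ast)$ applies to $\mathcal A=\{P:a_P>\delta\}$ and $\mathcal B=\{P:b_P>\delta\}$. So at least $k'$ blocks have $s_P\ge1-2\delta\ge\gamma$. Hence $s\ge k'\gamma h=k$.

**Case $\gamma>1-2\delta$.** Some block has $a_P>1-\gamma$. Every vertex of an adjacent block then has a neighbour in $A$. So at least $k'$ blocks miss $B$. In the same way, at least $k'$ blocks miss $A$.

For $0<t<1$, put
$$\mathcal A_t=\{P:a_P>t\},\qquad\mathcal B_t=\{P:b_P>1-t\}.$$
The regular bipartite graph between adjacent blocks $P,P'$ has a perfect matching, so $a_P+b_{P'}\le1$. Hence no member of $\mathcal A_t$ is adjacent to a member of $\mathcal B_t$.

For every $t$, at least $k'$ blocks lie outside $\mathcal A_t\cup\mathcal B_t$. If both sets are nonempty, this is $(\ast)$. If $\mathcal A_t$ is empty, use the blocks that miss $B$. If $\mathcal B_t$ is empty, use those that miss $A$.

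A block $P$ lies outside $\mathcal A_t\cup\mathcal B_t$ exactly when $a_P\le t\le1-b_P$, an interval of length $s_P$. Integrating over $t$ gives $\sum_Ps_P\ge k'$. Hence $s\ge k'h\ge k$.

Both cases contradict $s<k$, so $\Gamma/H$ is a counterexample. If the scheme is primitive, then the only parabolic other than $X\times X$ is the diagonal, and so $n\le n_0$. ∎
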